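\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof for Deterministic Wake-up\\ of Multi-Channel Single-Hop Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ stations share $b$ radio channels without collision detection, and that an unknown number $k$ of them are activated at arbitrary times.
Chlebus, De Marco and Kowalski showed that a deterministic oblivious algorithm can wake up such a network in $\cO(k\log n\log^{1/b}k)$ rounds.
We give a short self-contained proof of this theorem, with one constant for all $n$, $k$ and~$b$.
It rests on an inequality that telescopes over the channels and bounds the expected number of successful transmissions by a linear function of the load of the last channel.
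As a result, there is no need to locate the time steps or the channels that have a favorable load.
We also deduce the bound $\cO(1+\frac{k}{b}\log n\log\log n)$ for $b\ge\log_2\log_2 n$, which slightly improves the bound of the same authors for many channels.
\end{abstract}

\section{Introduction}

A multi-channel single-hop radio network has $n$ stations that share $b$ channels.
A station may transmit on several channels at once, and a message gets through only when its sender is alone on its channel.
Up to $k$ stations are activated, at arbitrary times and with no common clock.
The wake-up problem asks for schedules that get one message through soon after the first activation.
The schedules may depend on $n$ and $b$ but not on~$k$.

The main theorem of Chlebus, De Marco and Kowalski~\cite[Theorem~3]{CDK} says that $\cO(k\log n\log^{1/b}k)$ rounds suffice for deterministic schedules.
That theorem is the subject of this paper.

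\paragraph{Our results.}

We prove the theorem in full, as Theorem~\ref{thm:general}, by two lemmas and a union bound.
As in~\cite{CDK}, the schedules are drawn at random, so the proof shows only that they exist.

The \emph{load} of a channel in a time step is the expected number of stations transmitting on it.
The earlier proofs discussed below search for time steps and channels whose load is neither too small nor too large.
We replace this search by one inequality.
If the first channel has load at least $1/r$, and the load drops by a factor of at most $r$ from each channel to the next, then
\[
\text{expected number of successful channels}\ \ge\ \frac{1-\text{load of the last channel}}{r}\ .
\]
This holds however large the loads are, and the right side is linear.
We can therefore add it up over all the steps of a time interval that is fixed in advance.

The other deterministic upper bounds of~\cite{CDK} follow in a few lines each.
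Corollary~\ref{cor:jamming} covers random jamming.
Theorem~\ref{thm:many} covers networks with many channels, where it replaces the factor $\log(b\log n)$ by $\log\log n$.

\paragraph{Previous work.}

The only earlier proof for general $b$ that we know of is the original one.
It takes ten lemmas~\cite[Lemmas 5--14]{CDK}.
They find a ``balanced'' time interval by an iterative process, show that it is ``light'', classify its steps by the channel that suits their load, and apply a Chernoff bound.
Four more lemmas analyze a second construction for many channels.
From that paper we take the division of schedules into sections and the idea of transmission probabilities that fall geometrically across the channels.
Our distribution is theirs, up to a shift of the sections and a factor $2\cdot16^{-\beta}$ on channel~$\beta$.

For a single channel, G\k{a}sieniec et al.~\cite{GPP} obtained time $\cO(n\log^2 n)$, and Chlebus et al.~\cite{CGKR} obtained $\cO(k\log n\log k)$.
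Czumaj and Davies~\cite{CD1} saved a factor of $\log\log k$, and in~\cite{CD2} they did so without knowledge of~$n$.
For $b=1$ their results are stronger than the theorem considered here, but they do not treat multiple channels.

The argument in~\cite[Section~2.1]{CD2} is the simplest of this kind that we know, and it is the closest to ours.
We borrow two of its steps.
One is to cut off an activation pattern as soon as the number of active stations is small for the time elapsed.
The other, which also occurs in~\cite{CDK}, is to bound the total load by summing along each station's schedule.
Czumaj and Davies go on to extract, by Markov's inequality, a set of steps whose load $f$ lies in a prescribed range, then bound the probability of success by $f4^{-f}$, and minimize this function over the range.
A direct extension to $b$ channels would also have to select a channel for each of these steps.
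Lemma~\ref{lem:step} makes all of this unnecessary.
It starts from the standard estimate~\eqref{eq:standard}, which appears for example in the proof of~\cite[Lemma~7]{CD2}.
We have not seen the telescoping that follows it in earlier work.

\paragraph{Related work.}

Single-channel wake-up schedules are also studied as radio synchronizers~\cite{CGK,CK}.
Deterministic oblivious wake-up on $b$ channels needs $\Omega(\frac{k}{b}\log\frac{n}{k})$ rounds~\cite{CDK}, which extends a bound of Clementi et al.~\cite{CMS}.
For randomized wake-up, see Jurdzi\'nski and Stachowiak~\cite{JS} and the recent paper of Biswas and Young~\cite{BY}.

\paragraph{Structure of this document.}

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:array} defines the random schedules.
The main theorem is proved in Section~\ref{sec:general}.
Section~\ref{sec:many} derives the bound for many channels.

\section{Technical Preliminaries}
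\label{sec:prelim}

We work in the model of~\cite{CDK}.
The stations are numbered $1,\ldots,n$, where $n\ge2$, and the channels are numbered $1,\ldots,b$.
We write $\lg$ for $\log_2$.
The parameter $k$ is an upper bound on the number of activated stations, so we may take $k\ge 2$.

\paragraph{Activations.}

An \emph{activation pattern} assigns an integer $\sigma_u\ge0$ to each station $u$ in some nonempty set, with $\min_u\sigma_u=0$.
Station $u$ executes its \emph{round} $j\ge1$ in the global \emph{time step} $\sigma_u+j$.
The stations \emph{active} in time step $t\ge1$ form the set $W(t)=\{u:\sigma_u<t\}$.
This set is nonempty and can only grow with~$t$.

\paragraph{Oblivious algorithms.}

A \emph{transmission array} $\cT$ of \emph{length} $\ell$ has a bit $T(u,\beta,j)$ for every station $u$, channel $\beta$ and round $1\le j\le\ell$.
Bits with $j>\ell$ are read as~$0$.
In algorithm \textsc{Wake-Up}$(\cT)$, station $u$ transmits on channel $\beta$ in its round $j$ exactly when $T(u,\beta,j)=1$, and it stops once a message is heard.

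\paragraph{Waking up.}

Given an array and an activation pattern, a pair $(t,\beta)$ is an \emph{isolated position} when exactly one $u\in W(t)$ has $T(u,\beta,t-\sigma_u)=1$.
The network \emph{wakes up} in the first time step that has an isolated position.

\section{A Random Transmission Array}
\label{sec:array}

Let $m=\lceil\lg n\rceil$ and let $c\ge2^{12}$.
For integers $i\ge0$, put
\[
\varphi(i)=c\,2^i\,i^{1/b}\lg n
\qquad\text{and}\qquad
r_i=16\,i^{1/b}\ .
\]
For $i\ge1$, \emph{section} $i$ is the set $I_i$ of integers $j$ with $\varphi(i-1)<j\le\varphi(i)$.
Since $\varphi(i-1)\le\varphi(i)/2$, it has at least $\varphi(i)/2-1$ elements, and so
\begin{equation}
\label{eq:size}
\varphi(i)/4\le|I_i|\le\varphi(i)\ .
\end{equation}

\begin{definition}[The random array]
\label{def:array}
The array has length $\lfloor\varphi(m)\rfloor$ and independent bits, with
\[
\Pr\bigl(T(u,\beta,j)=1\bigr)=2^{1-i}\,r_i^{-\beta}
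\qquad\text{for } j\in I_i \text{ and } 1\le i\le m\ .
\]
\end{definition}

The sets $I_i$ also serve as intervals of global time.

\begin{definition}[Fitting patterns]
\label{def:fit}
An activation pattern \emph{fits} section $i$ when $2^{i-1}\le|W(t)|\le2^i$ for every time step $t\in I_i$.
\end{definition}

\section{An Algorithm for Any Number of Channels}
\label{sec:general}

This section proves the following form of~\cite[Theorem~3]{CDK}.

\begin{theorem}
\label{thm:general}
For all $n\ge2$ and $b\ge1$ there is a transmission array $\cT$ of length at most $2^{14}\,n\lg n\lg^{1/b}n$ with the following property.
For every $2\le k\le n$ and every activation pattern of at most $k$ stations, \textsc{Wake-Up}$(\cT)$ wakes up the network within $2^{14}\,k\lg n\lg^{1/b}k$ time steps.
\end{theorem}

The first lemma concerns one time step, and the second adds it up over a section.

\begin{lemma}
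\label{lem:step}
Let stations transmit at random, independently of one another.
For $1\le\beta\le b$, let $\lambda_\beta$ be the expected number of transmitters on channel $\beta$, and let $s_\beta$ be the probability that there is exactly one.
Put $\lambda_0=1$.
If $r>0$ satisfies $r\lambda_\beta\ge\lambda_{\beta-1}$ for $1\le\beta\le b$, then
\[
s_1+\cdots+s_b\ \ge\ \frac{1-\lambda_b}{r}\ .
\]
\end{lemma}

\begin{proof}
Let $q_\beta$ be the probability that nobody transmits on channel $\beta$, and put $q_0=0$.
The union bound gives $\lambda_\beta\ge1-q_\beta$, and this also holds for $\beta=0$.
If station $u$ transmits on channel $\beta$ with probability $x_u$, then
\begin{equation}
\label{eq:standard}
s_\beta=\sum_u x_u\prod_{v\ne u}(1-x_v)\ \ge\ \lambda_\beta\,q_\beta\ .
\end{equation}
Therefore
\[
r s_\beta\ \ge\ \lambda_{\beta-1}\,q_\beta\ \ge\ (1-q_{\beta-1})\,q_\beta\ \ge\ q_\beta-q_{\beta-1}\ .
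\]
Summing over $\beta$ gives $r(s_1+\cdots+s_b)\ge q_b\ge1-\lambda_b$.
\end{proof}

\begin{lemma}
\label{lem:section}
Fix an activation pattern that fits section $i$, where $1\le i\le m$.
In the random array, the expected number $\mu$ of isolated positions $(t,\beta)$ with $t\in I_i$ is at least $\frac{c}{128}\,2^i\lg n$.
\end{lemma}

\begin{proof}
Let $\lambda_\beta(t)$ be the expected number of transmitters on channel $\beta$ in time step $t\in I_i$.
In this step, each active station executes a round from some section $h\le i$.
Its transmission probability is thus at least $2^{1-i}/r_i$ on channel~$1$, and it drops by the factor $r_h\le r_i$ from each channel to the next.
At least $2^{i-1}$ stations are active, so $r_i\lambda_1(t)\ge1$, and Lemma~\ref{lem:step} applies with $r=r_i$.
Summing over $t$ gives
\begin{equation}
\label{eq:mu}
r_i\,\mu\ \ge\ |I_i|-\sum_{t\in I_i}\lambda_b(t)\ .
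\end{equation}
At most $2^i$ stations contribute to the last sum, and each executes any given round at most once.
Since $|I_h|\le\varphi(h)$ and $r_h^{\,b}=16^b h$, we get
\begin{equation}
\label{eq:load}
\sum_{t\in I_i}\lambda_b(t)
\ \le\ 2^i\sum_{h=1}^{i}\varphi(h)\,\frac{2^{1-h}}{16^b h}
\ =\ \frac{2c\,2^i\lg n}{16^b}\sum_{h=1}^{i}h^{1/b-1}
\ \le\ \frac{2b}{16^b}\,\varphi(i)
\ \le\ \frac{\varphi(i)}{8}\ ,
\end{equation}
where we used $\sum_{h=1}^{i}h^{1/b-1}\le\int_0^i x^{1/b-1}\,dx=b\,i^{1/b}$.
Now \eqref{eq:size}, \eqref{eq:mu} and~\eqref{eq:load} give $\mu\ge\varphi(i)/(8r_i)=\frac{c}{128}\,2^i\lg n$.
\end{proof}

\paragraph{Proof completed.}

Take the random array with $c=2^{12}$, and fix a pattern that fits a section $i\le m$.
Distinct pairs $(t,\beta)$ involve disjoint sets of bits, so they are isolated independently.
By Lemma~\ref{lem:section} and the inequality $1-x\le e^{-x}$, the probability that $I_i$ has no isolated position is at most $e^{-\mu}\le n^{-32\cdot2^i}$.

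This event depends on the pattern only through the pairs $(u,\sigma_u)$ of the at most $2^i$ stations active at the end of~$I_i$.
Write them as a list of exactly $2^i$ pairs, with repetitions if needed.
Each pair has at most $n\varphi(m)\le2cn^4$ possible values.
Hence the probability that the event occurs for some $i\le m$ and some pattern fitting section $i$ is at most
\begin{equation}
\label{eq:union}
\sum_{i=1}^{m}\bigl(2cn^4\cdot n^{-32}\bigr)^{2^i}\ \le\ \sum_{i=1}^{m}2^{-2^i}\ <\ 1\ .
\end{equation}
Fix an array $\cT$ for which it never occurs.

Now consider any pattern of at most $k$ stations.
Let $i\ge1$ be the least index such that $|W(t)|\le2^i$ throughout $I_i$.
Then $i\le\lceil\lg k\rceil\le m$.
We also have $|W(t)|\ge2^{i-1}$ throughout $I_i$: for $i=1$ because $W(t)$ is nonempty, and for $i>1$ because more than $2^{i-1}$ stations were already active in some step of~$I_{i-1}$.
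So the pattern fits section $i$, and the network wakes up by time
\[
\varphi(\lceil\lg k\rceil)\ \le\ 4c\,k\lg n\lg^{1/b}k\ .
\]
The same estimate with $k=n$ bounds the length of $\cT$.
This proves Theorem~\ref{thm:general}.
\hfill$\square$

\paragraph{A remark on terminology.}

The array in~\cite[Theorem~3]{CDK} is called \emph{waking}, which means there that every light interval has an isolated position.
Light intervals are a tool of that analysis and play no part in the bounds on length and time.
Still, our proof gives this property too after a change of constants.

Replace $16$ by $512$ in $r_i$, take $c=2^{23}$, and add a section $m+1$.
For $i\le m+1$, consider in place of $I_i$ any interval $J\subseteq[1,\varphi(i)]$ of at least $\varphi(i)/16$ time steps on which $2^{i-1}\le|W(t)|\le2^{i+3}$.
This covers $J=I_i$ for a fitting pattern.
It also covers the $\omega$-light intervals of~\cite[Definition~3]{CDK}, where $\omega\ge2$, with $i=\omega+1$.
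Indeed, such an interval by definition has size $\varphi(\omega-1)\ge\varphi(\omega+1)/12$, ends by time $\varphi(\omega+1)$, and has between $2^\omega$ and $2^{\omega+4}$ active stations.
The sum in~\eqref{eq:load}, taken over $J$, is now at most $16b\cdot512^{-b}\varphi(i)\le\varphi(i)/32$, so $\mu\ge\varphi(i)/(32r_i)=512\cdot2^i\lg n$.
Since $n\varphi(i)\le4cn^4\le n^{29}$, there are at most $\varphi(i)^2(n\varphi(i))^{2^{i+3}}\le n^{261\cdot2^i}$ choices of $J$ and the list of pairs.
The union bound applies as before.

\paragraph{Random jamming.}

Suppose that each pair $(t,\beta)$ is jammed independently with a known probability $0<p<1$, and that a jammed channel delivers no message.
Put $\gamma=\lceil1/\lg(1/p)\rceil$.
The next statement is~\cite[Theorem~4]{CDK} with the factor $1/\lg(1/p)$ rounded up, which is necessary because the running time cannot tend to zero with~$p$.

\begin{corollary}
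\label{cor:jamming}
There is an array of length $\cO(\gamma\,n\log n\log^{1/b}n)$ that, for each activation pattern of at most $k$ stations, wakes up the network in time $\cO(\gamma\,k\log n\log^{1/b}k)$ with probability at least $1-n^{-64}$.
\end{corollary}

\begin{proof}
Take $c=2^{14}\gamma$.
Let $X$ be the number of isolated positions counted in Lemma~\ref{lem:section}, and put $z=32\gamma\,2^i\lg n$, so that $\mu\ge4z$.
By independence,
\[
\Pr(X\le z)\ \le\ 2^z\,\mathbb{E}\bigl[2^{-X}\bigr]\ \le\ 2^z e^{-\mu/2}\ \le\ 2^{-z}\ =\ n^{-32\gamma\cdot2^i}\ .
\]
Inequality~\eqref{eq:union} holds for this $c$ with $n^{-32\gamma}$ in place of $n^{-32}$.
So some array gives every pattern of at most $k$ stations at least $64\gamma\lg n$ isolated positions by time $\varphi(\lceil\lg k\rceil)$.
Since $p^\gamma\le1/2$, they are all jammed with probability at most $n^{-64}$.
\end{proof}

\section{An Algorithm for Many Channels}
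\label{sec:many}

For $b>\lg(128\,b\lg n)$, the time bound $\cO(\frac kb\log n\log(b\log n))$ is obtained in~\cite[Theorem~5]{CDK} from a separate construction.
A slightly better bound follows directly from Theorem~\ref{thm:general}.
We let groups of channels execute consecutive rounds in parallel, a correspondence that is used for the lower bound in~\cite[Section~3]{CDK}.
The additive $1$ below accounts for rounding up to a whole time step.

\begin{theorem}
\label{thm:many}
If $n\ge4$ and $b\ge\lg\lg n$, then there is an array of length $\cO(1+\frac nb\log n\log\log n)$ that wakes up the network in time $\cO(1+\frac kb\log n\log\log n)$, for every $k\le n$ and every activation pattern of at most $k$ stations.
\end{theorem}

\begin{proof}
Put $a=\lceil\lg\lg n\rceil\le b$ and $d=\lfloor b/a\rfloor\ge b/(2a)$.
Let $\cT$ be the array of Theorem~\ref{thm:general} for $a$ channels.
Since $\lg^{1/a}n\le2$, it has length $\ell=\cO(n\log n)$ and wakes up the network within $\tau=\cO(k\log n)$ steps.
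Define an array $\cT'$ of length $\lceil\ell/d\rceil$ by
\[
T'\bigl(u,\,(g-1)a+\beta,\,j\bigr)=T\bigl(u,\,\beta,\,(j-1)d+g\bigr)
\qquad\text{for } 1\le g\le d \text{ and } 1\le\beta\le a\ ,
\]
and leave any remaining channels unused.

Compare the pair $(t,(g-1)a+\beta)$ for $\cT'$ under a pattern $(\sigma_u)$ with the pair $((t-1)d+g,\beta)$ for $\cT$ under the pattern $(d\sigma_u)$.
The same stations are active in both, because $\sigma_u<t$ is equivalent to $d\sigma_u<(t-1)d+g$.
In both, an active station $u$ uses the bit $T(u,\beta,(t-\sigma_u-1)d+g)$.
So one pair is isolated exactly when the other is, and $\cT'$ wakes up the network within $\lceil\tau/d\rceil$ steps.
\end{proof}

This correspondence of isolated positions is one-to-one, so it applies equally to the array of Corollary~\ref{cor:jamming}.
Under random jamming it gives time $\cO(1+\gamma\frac kb\log n\log\log n)$ with probability at least $1-n^{-64}$, which is the counterpart of~\cite[Theorem~6]{CDK}.

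\section{Conclusion}

The deterministic upper bounds of~\cite{CDK} all follow from one random construction and one estimate of an expectation.
The exponent $1/b$ can be read off the proof.
A ratio $r$ between adjacent channels costs a factor $r$ in time, and it divides the load of the last channel by~$r^b$.
That load comes from about $\lg k$ sections, so we take $r^b$ to be at least $\lg k$.
The gap between these upper bounds and the lower bound $\Omega(\frac kb\log\frac nk)$ is not closed here.

\end{document}
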